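\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\kfr}{\mathfrak k}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\afr}{\mathfrak a}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\rank}{rank}
\title[The convexity threshold of an isotropy orbit]{The Convexity
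Threshold of an Isotropy Orbit via Faces and Root Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\gfr=\kfr\oplus\pfr$ be a Cartan decomposition of a simple real Lie
algebra of real rank at least two, and let $K\cdot C\subset\pfr$ be a
nonzero isotropy orbit with $C$ dominant. Luan and Tam recently showed
that the linear images of $K\cdot C$ in the plane are convex. We find
the exact range of dimensions for every orbit. If $m$ is the least value
of $m_\alpha+m_{2\alpha}$ over the simple restricted roots that do not
vanish at $C$, then all linear images of $K\cdot C$ in $\R^n$ are convex
if and only if $n\le m+1$. In this range the fibres are moreover
$(m-n)$-connected, and this too is sharp. For every $n<\dim\pfr$ we
identify the smallest subset of the convex hull of the orbit that has
the same linear images in $\R^n$ as the whole hull. For semisimple
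algebras we describe exactly the hole that can appear when $n=m+1$. The
proofs do not use the classification of simple Lie algebras.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}
Let $\gfr=\kfr\oplus\pfr$ be a Cartan decomposition of a noncompact real
semisimple Lie algebra. The connected subgroup $K$ of
$\operatorname{Int}(\gfr)$ with Lie algebra $\operatorname{ad}\kfr$ is
compact and acts on $\pfr$ by the isotropy representation. For
$C\in\pfr$ and a real linear map $L:\pfr\to\R^n$, the set $L(K\cdot C)$
is a generalized numerical range with $n$ coordinates. Luan and
Tam~\cite[Theorem~1]{LuanTam} proved that it is convex when $n=2$ and
$\gfr$ is simple and not isomorphic to $\mathfrak{sl}_2(\R)$. They also
observed that this fails for $n=3$ on some orbits, although it is known
to hold on others. We determine, for each orbit, all $n$ for which
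convexity holds.

Choose a maximal abelian subspace $\afr\subset\pfr$ and a set $\Pi$ of
simple roots for the restricted root system $\Sigma$. Write $m_\beta$
for the multiplicity of $\beta$, with $m_\beta=0$ if
$\beta\notin\Sigma$. Each orbit contains exactly one \emph{dominant}
point, that is, a point of $\afr$ at which all simple roots are
nonnegative. We always take $C$ to be dominant and nonzero, and we put
\begin{equation}\label{eq:m}
 m(C)=\min\{m_\alpha+m_{2\alpha}:\alpha\in\Pi,\ \alpha(C)>0\}\ \ge1 .
\end{equation}
A space is \emph{$r$-connected} if it is nonempty and every map into it
from a sphere $S^j$, $0\le j\le r$, is null-homotopic. Thus
$(-1)$-connected means nonempty, and $0$-connected means nonempty and
path connected. The main result is as follows.

\begin{mainthm}\label{thm:main}
Let $\gfr$ be simple of real rank at least two, let $M=K\cdot C$, and
let $m=m(C)$.
\begin{enumerate}
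\item[(i)] The set $L(M)$ is convex for every real linear map
$L:\pfr\to\R^n$ if and only if $n\le m+1$.
\item[(ii)] If $1\le n\le m+1$, then the fibre $M\cap L^{-1}(y)$ is
$(m-n)$-connected for every real linear map $L:\pfr\to\R^n$ and every
$y\in\conv L(M)$. For each such $n$, there are $L$ and $y$ for which the
fibre is a sphere of dimension $m-n+1$.
\end{enumerate}
\end{mainthm}

In real rank one, $M$ is a round $m$-sphere in $\pfr\cong\R^{m+1}$, and
the condition in (i) becomes $n\le m$. The only simple algebra with
$\dim\pfr=2$ is $\mathfrak{sl}_2(\R)$, so the case $n=2$ recovers the
theorem of Luan and Tam. Even for orbits with $m=1$, part (ii) says more
than planar convexity: every nonempty hyperplane section of $M$ is
connected.

The subject begins with the theorem of Westwick~\cite{Westwick} on
Hermitian matrices and two coordinates. Three-coordinate convexity was
proved by Au-Yeung and Tsing~\cite{AT83} for adjoint orbits of
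$\mathrm{SU}(k)$, $k\ge3$, and by Tam~\cite{Tam99} for those of
$\mathrm{SO}(2k+1)$, $k\ge2$; see~\cite{AT84} for real and quaternionic
Hermitian matrices. Li and Tam~\cite{LiTam} studied the classical simple
algebras one family at a time, with two and with more coordinates.
Theorem~\ref{thm:main} gives a single formula for all types, and the
formula depends on the orbit. For example, the largest admissible $n$ is
$3$ for all nonzero adjoint orbits of compact simple groups of rank at
least two, it is $9$ for $\mathfrak e_{6(-26)}$, and it is $7$ or $10$
for $\mathfrak e_{6(-14)}$. For $\mathfrak{so}(p,q)$ with $p>q\ge2$ it
is $2$ on a generic orbit and $p-q+1$ on the Stiefel manifold.

When $n>m+1$, the orbit no longer suffices to fill out $\conv L(M)$, and
one may ask what has to be added. Let $D=\conv M$, and let $D^{(d)}$ be
the union of the faces of $D$ of dimension at most $d$.

\begin{mainthm}\label{thm:skeleton}
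Let $\gfr$ be simple and let $1\le n<\dim\pfr$. A subset $X\subseteq D$
satisfies $L(X)=L(D)$ for every real linear map $L:\pfr\to\R^n$ if and
only if $X\supseteq D^{(n-1)}$.
\end{mainthm}

The equality $L(D^{(n)})=L(D)$ holds for every compact convex set and
underlies the rank bound of Pataki~\cite{Pataki}. The content of
Theorem~\ref{thm:skeleton} is the gain of one dimension. For positive
semidefinite matrices of trace one, this gain is a theorem of
Barvinok~\cite{Barvinok}, closely related to earlier work of Au-Yeung
and Poon~\cite{AP79}. Our proof of Theorem~\ref{thm:skeleton} adapts
Barvinok's topological argument to arbitrary root systems.

Now let $\gfr=\bigoplus_j\gfr_j$ be a sum of simple ideals. Write
$C=\sum_jC_j$, $M_j=K\cdot C_j\subset\pfr_j$ and $D_j=\conv M_j$, so
that $M=\sum_jM_j$ and $D=\sum_jD_j$. Let $\mathcal J$ be the set of $j$
such that $\gfr_j$ has real rank one, $C_j\ne0$, and
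$\dim\pfr_j=m(C)+1$. Given $L:\pfr\to\R^n$ and $j\in\mathcal J$, put
\[
 O_j=\Bigl\{y\in\R^n:\ y-\sum_{i\ne j}L(D_i)\subset\inter L(D_j)\Bigr\}.
\]
Here and below, $\inter$ is the interior in $\R^n$, and
$S^{-1}=\emptyset$.

\begin{mainthm}\label{thm:semisimple}
Let $\gfr$ be semisimple, let $m=m(C)$, and let $L:\pfr\to\R^n$ be real
linear with $1\le n\le m+1$. The sets $O_j$ are open convex subsets of
$L(D)$, and at most one of them is nonempty. If $y\in O_j$, then
$M\cap L^{-1}(y)$ is homeomorphic to $S^{m-n}\times\prod_{i\ne j}M_i$.
For all other $y\in L(D)$, it is $(m-n)$-connected. In particular,
$L(M)$ is convex if $n\le m$, and
\[
 L(M)=L(D)\setminus\bigcup_{j\in\mathcal J}O_j\qquad\text{if }n=m+1.
\]
\end{mainthm}

For $n=2$, this replaces the sufficient conditions of
\cite[Corollary~2 and Section~5.1]{LuanTam} by a necessary and
sufficient one; see Example~\ref{ex:planar}.

The proofs rest on the faces of $D$. Section~\ref{sec:sections} treats
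general orthogonal representations and shows that the only obstruction
to the connectivity of a fibre comes from the faces of least positive
dimension. Section~\ref{sec:roots} identifies these faces with balls
attached to simple roots, and removes the obstruction by a second
variation argument. Theorems~\ref{thm:main} and~\ref{thm:skeleton} are
proved in Section~\ref{sec:isotropy}, followed by applications to
adjoint orbits, Stiefel manifolds and optimization.
Section~\ref{sec:extensions} contains the proof of
Theorem~\ref{thm:semisimple}, the values of $m(C)$, and a comparison
with other work.

\section{Affine sections and minimal faces}\label{sec:sections}

In this section $K$ is any compact connected Lie group acting
orthogonally on a Euclidean space $V$, $M$ is an orbit, and $D=\conv M$.
Faces are nonempty, and $D$ counts as a face. For a face $F$, we write
$\partial F$ for its relative boundary and $V_F$ for the linear space
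parallel to $\aff F$. The set $D$ is the disjoint union of the relative
interiors of its faces, and $\partial F$ is a union of faces of smaller
dimension. The faces of dimension zero are the points of $M$. The face
\emph{exposed} by $A\in V$ is the subset of $D$ on which
$\langle A,\cdot\rangle$ is maximal.

Fix a linear map $L:V\to\R^n$ with $n\ge1$ and a point $y\in L(D)$, and
set
\[
 Q=D\cap L^{-1}(y),\qquad Z=M\cap L^{-1}(y).
\]

\begin{lemma}\label{lem:rigid}
The set $Q$ meets a face of dimension at most $n$. If it meets no face
of dimension less than $n$, then there is an $n$-dimensional face $F$
such that, for every $k\in K$, the map $L:kV_F\to\R^n$ is bijective and
$Q\cap kF$ is a single point of $\relint kF$. This point depends
continuously on $k$.
\end{lemma}
\begin{proof}
Let $x$ be an extreme point of $Q$, and let $F$ be the face with
$x\in\relint F$. If $v\in V_F\cap\ker L$, then $x\pm\varepsilon v\in Q$
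for small $\varepsilon$, so $v=0$. Hence $\dim F\le n$.

Suppose that $Q$ meets no face of dimension less than $n$. Then
$\dim F=n$. The set $\Omega=\{k\in K:Q\cap kF\ne\emptyset\}$ is closed
and nonempty. Let $k\in\Omega$. Since $Q$ misses $k\partial F$, the map
$L$ is injective on $kV_F$: otherwise $L^{-1}(y)$ would contain a line
in $\aff kF$ through a point of $kF$, and this line would meet
$k\partial F$. So $z\mapsto L(kz)$ is an affine bijection
$\aff F\to\R^n$, and the preimage of $y$ lies in $\relint F$. Both
properties persist for nearby $k$, and the preimage varies continuously.
Thus $\Omega$ is open, and $\Omega=K$.
\end{proof}

We use two standard facts about semialgebraic sets. First, a compact
semialgebraic set has a semialgebraic triangulation compatible with any
finite family of semialgebraic subsets~\cite[Theorem~9.2.1]{BCR}. In
particular, each compact semialgebraic subset is a strong deformation
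retract of an open neighbourhood. Second, by Hardt's
theorem~\cite[Theorem~9.3.2]{BCR}, the target of a continuous
semialgebraic map has a finite semialgebraic partition such that the map
is a trivial fibration, possibly with empty fibre, over each piece. We
write $B^j$ for the closed $j$-ball.

\begin{lemma}\label{lem:cell}
Let $X\subset Y$ be nonempty compact semialgebraic sets such that
$Y\setminus X$ is homeomorphic to $\R^d$. If $1\le j<d$, then every map
$(B^j,S^{j-1})\to(Y,X)$ is homotopic, relative to $S^{j-1}$, to a map
into $X$.
\end{lemma}
\begin{proof}
Let $U$ be an open neighbourhood of $X$ in $Y$ that strongly deformation
retracts onto $X$. Identify $Y\setminus X$ with $\R^d$, and choose an
open ball $B\subset\R^d$ containing the compact set $Y\setminus U$. Then
$Y$ is obtained from $Y\setminus B$ by attaching one $d$-cell. Since
$j<d$, the map can be deformed into $Y\setminus B\subset U$ relative to
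$S^{j-1}$ (see~\cite[Lemma~4.10]{Hatcher}). It can then be deformed into
$X$.
\end{proof}

\begin{proposition}\label{prop:topological}
Assume that all faces of $D$ are exposed, that they form finitely many
$K$-orbits, and that every face of positive dimension has dimension at
least $m+1$, where $m\ge1$. Let $1\le n\le m+1$, and suppose that
\begin{equation}\label{eq:escape}
 \text{for each face $F$ of dimension $m+1$ there is $k\in K$ with }
 y\notin\inter L(kF).
\end{equation}
Then $Z$ is $(m-n)$-connected.
\end{proposition}
\begin{proof}
If $Z$ were empty, $Q$ would meet no face of dimension at most $m$.
Lemma~\ref{lem:rigid} would then give $n=m+1$ and a face violating
\eqref{eq:escape}. So $Z\ne\emptyset$, and we may assume that
$r=m-n\ge0$.

\emph{Step 1: spheres in minimal faces.}
Let $F$ be a face of dimension $m+1$. Its proper faces are points, so
$\partial F\subset M$. As $M$ lies on a sphere, $F$ is a round ball.
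Suppose that $y\in\inter L(F)$; equivalently, $L(V_F)=\R^n$ and
$L^{-1}(y)$ meets $\relint F$. Then $Q\cap F$ is a round $(r+1)$-ball.
We claim that the inclusion of its boundary $Q\cap\partial F$ into $Z$
is null-homotopic.

Put $S_k=Q\cap k\partial F\subset Z$ and
$\Omega=\{k\in K:y\in\inter L(kF)\}$. The set $\Omega$ is open. For
$k\in\Omega$, the set $S_k$ is a round $r$-sphere whose centre, radius
and affine hull depend continuously on $k$. Let $\Omega_0$ be the
component of $\Omega$ that contains the identity $e$. Since $K$ is
connected and $\Omega\ne K$ by \eqref{eq:escape}, there is a point
$k_0\in\overline{\Omega_0}\setminus\Omega$.

By compactness, $S_{k_0}$ is nonempty. It is the intersection of the
round sphere $k_0\partial F$ with the affine space
$E=\aff(k_0F)\cap L^{-1}(y)$. If $E$ misses $\relint k_0F$, then
$S_{k_0}$ is a point. Otherwise $L(k_0V_F)\ne\R^n$, because
$k_0\notin\Omega$. In that case $\dim E\ge r+2$, and $S_{k_0}$ is a
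sphere of dimension at least $r+1$. In both cases $S_{k_0}$ is
$r$-connected, so it has an $r$-connected open neighbourhood $U$ in $Z$.
By compactness again, $S_k\subset U$ for all $k$ near $k_0$. Hence
$S_k\hookrightarrow Z$ is null-homotopic for some $k\in\Omega_0$. A path
from $e$ to $k$ in $\Omega_0$, with a continuous choice of orthonormal
frames for the spheres along it, moves $S_e$ to $S_k$ inside $Z$. This
proves the claim.

\emph{Step 2: a partition of $Q\setminus Z$ into cells.}
A compact linear group is real algebraic, so $M$, $D$ and the exposed
faces of $D$ are semialgebraic. Let $F$ be a face of positive dimension,
exposed by a vector $A$. Averaging over the stabilizer of $F$, we may
assume that this stabilizer fixes $A$. Let $F_b$ be the face exposed by
$b$. Then $b\mapsto F_b$ is a bijection from $K\cdot A$ onto the
$K$-orbit of $F$. Define
\[
 \pi:Q\cap(K\cdot\relint F)\longrightarrow K\cdot A
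\]
by letting $\pi(x)$ be the unique $b\in K\cdot A$ with $x\in F_b$. The
graph of $\pi$ is given by the equation
$\langle b,x\rangle=\max_D\langle A,\cdot\rangle$, and $K\cdot A$ is
compact. Hence $\pi$ is semialgebraic and continuous.

Triangulate $K\cdot A$ so that $\pi$ is trivial over each open simplex
$\sigma$. The fibre $\pi^{-1}(b)=L^{-1}(y)\cap\relint F_b$ is empty or a
relatively open convex set. Thus $\pi^{-1}(\sigma)$, if nonempty, is
homeomorphic to $\R^d$, where, for $b\in\sigma$,
\begin{equation}\label{eq:celldim}
 d=\dim\sigma+\dim F-\rank(L|_{V_{F_b}})\ \ge\ r+1.
\end{equation}
Equality forces $\sigma=\{b\}$, $\dim F=m+1$ and $L(V_{F_b})=\R^n$. The
cell is then the relative interior of one of the balls considered in
Step~1.

Let $F$ run through representatives of the orbits of faces of positive
dimension. We obtain a partition of $Q\setminus Z$ into semialgebraic
cells $e_1,\dots,e_N$, which we order first by $\dim F$ and then by
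$\dim\sigma$. A limit of points of $\pi^{-1}(\sigma)$ lies in $F_b$ for
some $b\in\overline\sigma$, so it lies in $\pi^{-1}(\overline\sigma)$ or
in a face of smaller dimension. Therefore each set
$Z\cup e_1\cup\dots\cup e_i$ is compact.

\emph{Step 3: conclusion.}
Let $Z'$ be the union of $Z$ and the cells of dimension $r+1$. It is
obtained from $Z$ by attaching finitely many balls along null-homotopic
maps, by Step~1. Hence there is a retraction $Z'\to Z$. The sets
$Z'\cup e_1\cup\dots\cup e_i$ are compact and semialgebraic, they
increase from $Z'$ to $Q$, and each nonempty successive difference is a
cell of dimension at least $r+2$.

Let $0\le j\le r$. Any map $S^j\to Z$ extends to a map $B^{j+1}\to Q$,
because $Q$ is convex. Repeated use of Lemma~\ref{lem:cell} deforms this
extension into $Z'$, relative to $S^j$. Composing with the retraction
gives an extension $B^{j+1}\to Z$.
\end{proof}

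\section{Simple roots and the second variation}\label{sec:roots}

We return to the isotropy representation of a semisimple algebra $\gfr$.
Give $\gfr$ the inner product $-\kappa(X,\theta Y)$, where $\kappa$ is
the Killing form and $\theta$ is the Cartan involution. For
$\beta\in\Sigma$, define $H_\beta\in\afr$ by
$\langle H_\beta,H\rangle=\beta(H)$, and let $s_\beta$ be the
corresponding reflection in the Weyl group $W$. We use the standard
structure theory in~\cite{Helgason,Knapp}. There are orthogonal
decompositions
\[
 \kfr=\mathfrak z_\kfr(\afr)\oplus\bigoplus_{\beta\in\Sigma^+}\kfr_\beta,
 \qquad
 \pfr=\afr\oplus\bigoplus_{\beta\in\Sigma^+}\pfr_\beta,
 \qquad \dim\kfr_\beta=\dim\pfr_\beta=m_\beta,
\]
and isometries $\kfr_\beta\to\pfr_\beta$, $X\mapsto\widehat X$, such
that
\begin{equation}\label{eq:bracket}
 [H,X]=\beta(H)\widehat X\qquad(H\in\afr,\ X\in\kfr_\beta).
\end{equation}

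For $I\subseteq\Pi$, let $\Sigma_I$ be the set of roots in the span of
$I$, and put
\[
 \afr_I=\operatorname{span}\{H_\alpha:\alpha\in I\},\qquad
 V_I=\afr_I\oplus\bigoplus_{\beta\in\Sigma_I^+}\pfr_\beta .
\]
The root spaces of $\Sigma_I$ generate a $\theta$-stable semisimple
subalgebra $\gfr_I$ with $\gfr_I\cap\pfr=V_I$ and restricted root system
$\Sigma_I$. Its simple ideals correspond to the components of $I$ in the
Dynkin diagram. Let $W_I$ be its Weyl group, and let $K_I\subset K$ be
the compact connected subgroup corresponding to $\gfr_I\cap\kfr$. This
subgroup fixes the orthogonal complement $\afr\ominus\afr_I$ pointwise.
Let $C_I$ be the orthogonal projection of $C$ to $\afr_I$, and put
\begin{equation}\label{eq:face}
 F_I=\conv(K_I\cdot C)=(C-C_I)+\conv(K_I\cdot C_I).
\end{equation}
Call $I$ \emph{admissible} if each component of $I$ contains a root
$\alpha$ with $\alpha(C)>0$. For $I=\{\alpha\}$ we write $V_\alpha$,
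$K_\alpha$ and $F_\alpha$. Note that
$\dim V_\alpha=m_\alpha+m_{2\alpha}+1$.

The following description of the faces is known; see Biliotti, Ghigi and
Heinzner~\cite{BGH}, and~\cite{DKV} for part (a). We give the short
proof in the form that we need.

\begin{lemma}\label{lem:faces}
\leavevmode
\begin{enumerate}
\item[(a)] A dominant vector $A$ exposes the face $F_I$, where
$I=\{\alpha\in\Pi:\alpha(A)=0\}$.
\item[(b)] Every face of $D$ is exposed and equals $kF_I$ for some
$k\in K$ and some admissible $I$.
\item[(c)] If $I$ is admissible, then $\aff F_I=(C-C_I)+V_I$ and
$C-C_I\in\relint F_I$.
\item[(d)] The least positive dimension of a face is $m(C)+1$. The faces
of this dimension are the $kF_\alpha$ with $\alpha\in\Pi$, $\alpha(C)>0$
and $m_\alpha+m_{2\alpha}=m(C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set of maximizers of $\langle A,\cdot\rangle$ on $M$ is
$K_I$-invariant. A maximizer $x$ satisfies $\langle A,[X,x]\rangle=0$
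for all $X\in\kfr$. Hence $[A,x]=0$, that is,
$x\in(\afr\ominus\afr_I)\oplus V_I$. After applying an element of $K_I$,
we have $x\in\afr$ and $\alpha(x)\ge0$ for $\alpha\in I$. For
$\alpha\in\Pi\setminus I$, the inequality
$\langle A,s_\alpha x\rangle\le\langle A,x\rangle$ also gives
$\alpha(x)\ge0$. So $x$ is dominant, and $x=C$. The maximizers therefore
form the orbit $K_I\cdot C$.

(b) We have $D=F_\Pi$. A proper face lies in a proper exposed face. By
(a) it is conjugate to a face of some $F_I$ with $I\ne\Pi$. By
\eqref{eq:face} and induction on the real rank, it is conjugate to
$F_{I'}$ for some $I'\subseteq I$. Deleting the components of $I'$ whose
roots all vanish at $C$ does not change $F_{I'}$. Finally, each $F_I$ is
exposed by (a).

(c) The $K_I$-module $V_I$ is the sum of pairwise inequivalent
nontrivial irreducible modules, one for each component of $I$. If $I$ is
admissible, $C_I$ has a nonzero part in each of them, so $K_I\cdot C_I$
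spans $V_I$. The barycentre of this orbit is $0$, and it lies in the
relative interior of the convex hull.

(d) A nonempty admissible $I$ contains a root $\alpha$ with
$\alpha(C)>0$. Then $\{\alpha\}$ is admissible and
$V_\alpha\subseteq V_I$, with equality only if $I=\{\alpha\}$. Now apply
(b) and (c).
\end{proof}

The next lemma is the point at which the hypothesis on the rank enters.
Its proof uses the norm square of a gradient map, in the manner
of~\cite{Kirwan,HSS}. For a related result on $\mathfrak{sl}_2$
subalgebras of complex semisimple algebras, see Willenbring and
Zuckerman~\cite{WZ}.

\begin{lemma}\label{lem:zero}
Let $\alpha\in\Pi$ be joined to another simple root in the Dynkin
diagram. Then every orbit $K\cdot A\subset\pfr$ contains a vector
orthogonal to $V_\alpha$.
\end{lemma}
\begin{proof}
Let $\mu:\pfr\to V_\alpha$ be the orthogonal projection, and let $x$
minimize $|\mu|^2$ on $K\cdot A$. Suppose that $\mu(x)\ne0$. Since $\mu$
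commutes with $K_\alpha$, we may assume that $\mu(x)=tH$, where
$H=H_\alpha$ and $t>0$. For $X\in\kfr$, the first two derivatives of
$s\mapsto\frac12|\mu(e^{s\operatorname{ad}X}x)|^2$ at $s=0$ give
\begin{equation}\label{eq:variation}
 \langle H,[X,x]\rangle=0,\qquad
 |\mu([X,x])|^2+t\,q_x(X)\ge0,
\end{equation}
where $q_x(X)=\langle H,[X,[X,x]]\rangle$. By the first relation, the
map $X\mapsto\mu([X,x])$ takes values in $V_\alpha\cap H^\perp$, so its
kernel has codimension at most $m_\alpha+m_{2\alpha}$. By the second,
$q_x\ge0$ on this kernel. Hence the number $\operatorname{ind}q_x$ of
negative eigenvalues of $q_x$ satisfies
\begin{equation}\label{eq:index}
 \operatorname{ind}q_x\le m_\alpha+m_{2\alpha}.
\end{equation}

The first relation in \eqref{eq:variation} also says that $[H,x]=0$.
The maximal abelian subspaces of $\pfr$ containing $H$ are conjugate
under the stabilizer of $H$ in $K$. So there is $k\in K$ with $kH=H$ and
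$x'=kx\in\afr$. The forms $q_x$ and $q_{x'}$ are equivalent. If
$X_\beta$ is the component of $X$ in $\kfr_\beta$, then
\eqref{eq:bracket} gives
\[
 q_{x'}(X)=-\langle[X,H],[X,x']\rangle
 =-\sum_{\beta\in\Sigma^+}\beta(H)\beta(x')\,|X_\beta|^2 .
\]
Thus $\operatorname{ind}q_x$ is the sum of the $m_\beta$ over the
positive roots with $\beta(H)\beta(x')>0$. Since
$\alpha(x')=\langle H,x\rangle=t|H|^2>0$, the multiples of $\alpha$
contribute $m_\alpha+m_{2\alpha}$.

By hypothesis, there is a root $\gamma$, not proportional to $\alpha$,
with $\gamma(H)>0$. The root $\gamma'=-s_\alpha\gamma$ is not
proportional to $\alpha$ either, and
\[
 \gamma'(H)=\gamma(H)>0,\qquad
 \gamma(x')+\gamma'(x')=\frac{2\gamma(H)}{\alpha(H)}\,\alpha(x')>0.
\]
So $\beta(H)\beta(x')>0$ for $\beta=\pm\gamma$ or for
$\beta=\pm\gamma'$. This gives a further contribution to the index,
contrary to \eqref{eq:index}.
\end{proof}

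\begin{proposition}\label{prop:flat}
Let $\alpha$ be as in Lemma~\ref{lem:zero}, and let $L:\pfr\to\R^n$ be
real linear with $n\ge1$. Then $\inter L(kF_\alpha)=\emptyset$ for some
$k\in K$.
\end{proposition}
\begin{proof}
Write the first coordinate of $L$ as $\langle A,\cdot\rangle$, and
choose $k$ with $k^{-1}A\perp V_\alpha$. This coordinate is then
constant on $kF_\alpha\subset kC+kV_\alpha$.
\end{proof}

\section{Higher-dimensional convexity of isotropy orbits}
\label{sec:isotropy}

All the sharpness statements come from one construction. Let $F$ be a
face exposed by $A$, let $U\subseteq V_F$ be a subspace with
$\dim U\le n-1$, and let $P_U$ be the orthogonal projection onto $U$.
Identify $\R\oplus U$ with a subspace of $\R^n$, and define
$L_{F,U}(x)=(\langle A,x\rangle,P_Ux)$. Then
\begin{equation}\label{eq:test}
 D\cap L_{F,U}^{-1}\bigl(L_{F,U}(z)\bigr)=F\cap(z+U^\perp)
 \qquad(z\in F).
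\end{equation}
For $U=V_F$, this set is $\{z\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $1\le n\le m+1$ and $y\in\conv L(M)=L(D)$. By
Lemma~\ref{lem:faces}, the faces of $D$ satisfy the assumptions of
Proposition~\ref{prop:topological}. The Dynkin diagram is connected and
has at least two nodes, so Proposition~\ref{prop:flat} applies to every
simple root. With Lemma~\ref{lem:faces}(d), it yields \eqref{eq:escape}.
Hence $M\cap L^{-1}(y)$ is $(m-n)$-connected. In particular it is
nonempty, so $L(M)=L(D)$ is convex.

For sharpness, take a face $F$ of dimension $m+1$. It is a round ball
with $F\cap M=\partial F$. Let $z$ be its centre. If $n\ge m+2$, take
$U=V_F$ and $L=L_{F,U}$. By \eqref{eq:test}, the point $L(z)$ lies in
$\conv L(M)$ but not in $L(M)$. If $1\le n\le m+1$, take $\dim U=n-1$.
The fibre in $M$ over $L_{F,U}(z)$ is then $\partial F\cap(z+U^\perp)$,
a sphere of dimension $m-n+1$.
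\end{proof}

The next proof uses the theorem of Bott and Samelson~\cite{BS} (see
also~\cite[Section~4]{DKV}) that, for every isotropy representation and
every $A\in\afr$,
\begin{equation}\label{eq:betti}
 \dim_{\Z_2}H_*(K\cdot A;\Z_2)=|W\cdot A|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
If $z$ lies in a face $F$ with $\dim F\le n-1$, then \eqref{eq:test}
with $U=V_F$ shows that $z$ must belong to $X$. It remains to prove that
$L(D^{(n-1)})=L(D)$ for every $L$.

Suppose that $y\in L(D)\setminus L(D^{(n-1)})$, and put
$Q=D\cap L^{-1}(y)$. By Lemmas~\ref{lem:rigid} and~\ref{lem:faces},
there is an admissible $I$ with $\dim V_I=n$ and $L(V_I)=\R^n$ such
that, for each $k\in K$, the set $Q\cap kF_I$ is a single point of
$\relint kF_I$, continuous in $k$. Since $1\le n<\dim\pfr$, we have
$\emptyset\ne I\ne\Pi$. The Dynkin diagram is connected, so some
$\alpha\in I$ is joined to some $\beta\in\Pi\setminus I$. The set
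$J=I\cup\{\beta\}$ is admissible. Let $A$ be the vector in the line
$\afr_J\ominus\afr_I$ with $\beta(A)=1$, and put $N=K_J\cdot A$. By
\eqref{eq:bracket},
\[
 d:=\dim N=\sum_{\gamma\in\Sigma_J^+\setminus\Sigma_I^+}m_\gamma
 =\dim V_J-n-1\ \ge1 .
\]
We have $y\in\inter L(F_I)\subseteq\inter L(F_J)=L(\relint F_J)$. Hence
$Q\cap F_J$ is a compact convex set of dimension $\dim V_J-n=d+1$, and
its relative boundary $Q\cap\partial F_J$ is homeomorphic to $S^d$.

For $k\in K_J$, Lemma~\ref{lem:faces}(a), applied to $\gfr_J$, shows
that $kF_I$ is the face of $F_J$ exposed by $kA$. We may therefore
define a continuous map
\[
 \varphi:N\longrightarrow Q\cap\partial F_J,\qquad
 \{\varphi(kA)\}=Q\cap kF_I .
\]
We claim that $\varphi$ is injective. Suppose that
$\varphi(kA)=\varphi(k'A)$. The faces $kF_I$ and $k'F_I$ share a
relative interior point, so they are equal. The point of $\aff F_I$
nearest to the origin is
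\[
 C-C_I=(C-C_J)+\tau A,\qquad \tau=\langle A,C\rangle/|A|^2 .
\]
Thus $k$ and $k'$ agree on this point. Both fix $C-C_J$, so
$\tau kA=\tau k'A$. The function $\langle A,\cdot\rangle$ is nonconstant
on $F_J$, is maximal at $C$, and vanishes at the relative interior point
$C-C_J$. Hence $\tau>0$, and the claim follows.

By invariance of domain, an injective continuous map from a closed
$d$-manifold to $S^d$, $d\ge1$, is a homeomorphism. So $N\cong S^d$, and
\eqref{eq:betti} gives $|W_J\cdot A|=2$. However,
$s_\beta A=A-cH_\beta$ with $c\ne0$, and
$s_\alpha s_\beta A=A-cH_\beta-c'H_\alpha$ with $c'\ne0$, because
$\alpha(A)=0$ and $\alpha(H_\beta)\ne0$. Together with $A$, these are
three distinct points of $W_J\cdot A$, a contradiction.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:faces}(d), $D^{(m)}=M$. In real rank at least two we
have $m+1<\dim\pfr$, so Theorem~\ref{thm:skeleton} gives a second proof
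of the convexity in Theorem~\ref{thm:main}(i). That proof uses neither
Proposition~\ref{prop:topological} nor Lemma~\ref{lem:zero}. The
identity map of $\pfr$ shows that Theorem~\ref{thm:skeleton} fails for
$n=\dim\pfr$.
\end{remark}

We turn to applications, beginning with compact groups.

\begin{corollary}\label{cor:adjoint}
Let $M$ be a nonzero adjoint orbit of a compact connected simple Lie
group of rank at least two. Every linear image of $M$ in $\R^3$ is
convex, and some linear image in $\R^4$ is not. The nonempty fibres on
$M$ of linear maps to $\R^2$ are path connected, and those of linear
functionals are simply connected.
\end{corollary}
\begin{proof}
Let $\mathfrak u$ be the Lie algebra of the group. The adjoint
representation is equivalent to the isotropy representation of the
simple real algebra $\mathfrak u\oplus i\mathfrak u$. Its restricted
root system is reduced and has all multiplicities equal to $2$. Apply
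Theorem~\ref{thm:main} with $m=2$.
\end{proof}

\begin{corollary}\label{cor:stiefel}
Let $\FF\in\{\R,\C,\HH\}$, let $f=\dim_\R\FF$, and let $p\ge q\ge2$,
with $p>q$ if $\FF=\R$.
\begin{enumerate}
\item[(i)] All real linear images in $\R^n$ of the Stiefel manifold
$\{X\in\FF^{p\times q}:X^*X=I_q\}$ are convex if and only if
$n\le f(p-q+1)$.
\item[(ii)] Let $1\le s<q$ and $1\le n\le fs(p-q+s)$. If a system of $n$
real affine equations has a solution $X\in\FF^{p\times q}$ with
$X^*X\preceq I_q$, then it has such a solution with
$\rank(I_q-X^*X)<s$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\gfr=\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ or
$\mathfrak{sp}(p,q)$, so that $\pfr=\FF^{p\times q}$ and $\afr$ consists
of the real diagonal matrices. The Stiefel manifold is the orbit of
$C=(1,\dots,1)$, and $D=\{X:X^*X\preceq I_q\}$. The simple roots
$e_i-e_{i+1}$ vanish at $C$. The last simple root has
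$m_\alpha+m_{2\alpha}=f(p-q+1)-1$. This gives (i).

An admissible set consists of the last $t$ simple roots, where
$0\le t\le q$. The corresponding face consists of the matrices
$I_{q-t}\oplus Y$, where $Y$ is a contraction of size $(p-q+t)\times t$.
Its dimension is $ft(p-q+t)$, which is less than $n$ only if $t<s$. So
(ii) follows from Theorem~\ref{thm:skeleton}.
\end{proof}

\begin{corollary}\label{cor:optimization}
In the setting of Theorem~\ref{thm:main}, let $a:\pfr\to\R$ and
$b:\pfr\to\R^m$ be linear, and let $T\subseteq\R^m$ be a closed set that
meets $b(D)$. Then
\[
 \max_{x\in M,\ b(x)\in T}a(x)=\max_{x\in D,\ b(x)\in T}a(x).
\]
\end{corollary}
\begin{proof}
The map $L=(a,b)$ has $m+1$ coordinates, so the compact sets $L(M)$ and
$L(D)$ coincide.
\end{proof}

\section{Semisimple algebras, examples, and related results}
\label{sec:extensions}

\subsection{The hole produced by a rank-one factor}

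Proposition~\ref{prop:topological} does not require $\gfr$ to be simple.
It therefore remains only to see when \eqref{eq:escape} fails for an
isolated node of the Dynkin diagram.

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
For $j\in\mathcal J$, put $M_j'=\sum_{i\ne j}M_i$ and
$D_j'=\conv M_j'$. The set $O_j$ is an intersection of convex sets, and
it is open because $D_j'$ is compact. Since $0\in D_j'$, we have
$O_j\subseteq L(D_j)\subseteq L(D)$. If $O_j\ne\emptyset$ and $i\ne j$,
then a translate of $-L(D_i)$ lies in $\inter L(D_j)$, so $L(D_i)$ has
strictly smaller diameter than $L(D_j)$. Hence at most one $O_j$ is
nonempty.

Let $y\in O_j$. Then $L(\pfr_j)=\R^n$, and $D_j$ is a round ball in
$\pfr_j$ with boundary $M_j$. For each $x'\in M_j'$, the set
$\{x\in\pfr_j:L(x)=y-L(x')\}$ is a translate of the fixed
$(m+1-n)$-dimensional space $\pfr_j\cap\ker L$, and it meets
$\relint D_j$. If $n=m+1$, it misses $M_j$. If $n\le m$, it cuts $M_j$
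in an $(m-n)$-sphere whose centre and positive radius depend
continuously on $x'$. In both cases
$M\cap L^{-1}(y)\cong S^{m-n}\times M_j'$.

Finally, let $y\in L(D)$, and suppose that $M\cap L^{-1}(y)$ is not
$(m-n)$-connected. By Proposition~\ref{prop:topological} and
Lemma~\ref{lem:faces}, there is $\alpha\in\Pi$ with $\alpha(C)>0$ and
$\dim V_\alpha=m+1$ such that $y\in\inter L(kF_\alpha)$ for all
$k\in K$. By Proposition~\ref{prop:flat}, $\alpha$ is an isolated node.
Hence $V_\alpha=\pfr_j$ for some $j\in\mathcal J$, and the conjugates of
$F_\alpha$ are the sets $D_j+x'$ with $x'\in M_j'$. It follows that
$y-L(M_j')\subset\inter L(D_j)$. Taking convex hulls gives $y\in O_j$.
\end{proof}

\begin{example}\label{ex:planar}
Let $n=2$. If $m(C)\ge2$, then $L(M)$ is convex. If $m(C)=1$, then
$\mathcal J$ indexes the ideals isomorphic to $\mathfrak{sl}_2(\R)$ with
$C_j\ne0$. For these ideals, $L(D_j)=-L(D_j)$. So $L(M)$ is nonconvex
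exactly when, for one of them, $L(M_j)$ is a nondegenerate ellipse that
strictly encloses a translate of $\sum_{i\ne j}L(M_i)$. The image then
has a single hole, and this hole is convex. If the sets $L(M_i)$ are
circles of radii $r_1\ge r_2\ge\cdots$, the hole is
$\{|y|<r_1-\sum_{i\ge2}r_i\}$, in agreement
with~\cite[Section~5.1]{LuanTam}.
\end{example}

\subsection{The values of the threshold}

For $\gfr$ simple of real rank at least two, $m(C)$ can be read from the
tables of multiplicities in~\cite[Chapter~X]{Helgason}. It does not
depend on $C$ in four cases: it is $1$ for split algebras, $2$ for
complex algebras, $4$ for $\mathfrak{sl}_k(\HH)$, and $8$ for
$\mathfrak e_{6(-26)}$. For $\mathfrak e_{6(2)}$, $\mathfrak e_{7(-5)}$
and $\mathfrak e_{8(-24)}$, the restricted root system has type $F_4$.
Here $m(C)$ is $2$, $4$ and $8$, respectively, if both long simple roots
vanish at $C$, and it is $1$ otherwise.

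The remaining algebras have type $B_r$, $C_r$ or $BC_r$ with $r\ge2$.
Write $C=(c_1,\dots,c_r)$ with $c_1\ge\dots\ge c_r\ge0$. Let $a$ be the
multiplicity of the roots $e_i-e_{i+1}$, and let
$b=m_{e_r}+m_{2e_r}$. Then $m(C)=a$ if $c_r=0$, $m(C)=b$ if $c_1=c_r$,
and $m(C)=\min(a,b)$ otherwise. The values of $a$ and $b$ are as
follows.
\[
\begin{array}{l|c|c}
 \gfr & a & b\\ \hline
 \mathfrak{so}(p,r),\ p>r & 1 & p-r\\
 \mathfrak{su}(p,r),\ p\ge r & 2 & 2(p-r)+1\\
 \mathfrak{sp}(p,r),\ p\ge r & 4 & 4(p-r)+3\\
 \mathfrak{so}^*(4r) & 4 & 1\\
 \mathfrak{so}^*(4r+2) & 4 & 5\\
 \mathfrak e_{6(-14)} & 6 & 9\\
 \mathfrak e_{7(-25)} & 8 & 1
\end{array}
\]
In these families, the largest $n$ that works for all orbits at once is
$\min(a,b)+1$.

\subsection{Comparison with other results}

Several classical instances of Theorem~\ref{thm:main}(i) are in
\cite{AP79,AT83,AT84,LiTam,Tam99}. The idea of moving an ellipse or
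ellipsoid until it degenerates is familiar from that literature and from
Poon's proof~\cite{Poon} of Westwick's theorem. Lemma~\ref{lem:zero}
supplies such a degeneration for every root system of rank at least two
that is irreducible, and Proposition~\ref{prop:topological} uses it to
control homotopy groups as well as the image. In~\cite{LuanTam}, the
corresponding step for Hermitian symmetric spaces relies on Gichev's
common-zero theorem, which is specific to two coordinates. That paper
also treats orbits with the two-piece property in arbitrary irreducible
representations. We do not consider those here. Our theorems do apply to
all polar representations of compact connected groups, since these are
orbit equivalent to isotropy representations, up to a trivial summand,
by Dadok's theorem~\cite{Dadok}.

Connectedness of the level sets of one linear functional was proved for
adjoint orbits by Markus and Tam~\cite{MarkusTam} (see
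also~\cite{Tam02}), and for $\mathrm{SO}(k)$ by Ramachandran, Shu and
Wang~\cite{RSW}. As statements about orbits, both follow in real rank at
least two from the case $n=1$ of Theorem~\ref{thm:main}(ii).
Mare~\cite{Mare} proved that the fibres of one particular map, the
orthogonal projection onto $\afr$, are connected when all multiplicities
are at least two. That result allows $n=\dim\afr$ and is not contained
in ours. Finally, Song and Xia~\cite{SongXia} showed that a linear
program over the real Stiefel manifold in $\R^{p\times q}$ with at most
$p-q$ linear constraints has an exact semidefinite relaxation. For
$p>q\ge2$ this is a case of Corollary~\ref{cor:optimization}.
Corollary~\ref{cor:stiefel}(i) shows in addition that the whole joint
range of the objective and the constraints is convex.

\end{document}
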